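\documentclass{amsart}
\usepackage{amssymb,amsfonts}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbI}{{\mathbb I}}
\newcommand{\ve}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\up}{\upsilon}
\newcommand{\Geo}{\operatorname{Geo}}
\newcommand{\Pois}{\operatorname{Pois}}

\begin{document}
\title[Multiple returns until a hazard under $\phi$-mixing]{Geometric law for multiple returns until a hazard\\ under $\phi$-mixing with an arbitrary rate}
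\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We count the indices $k$ for which a stationary process visits a small set at all times $q_1(k),\dots,q_\ell(k)$, stopping at the first such multiple visit to a second small set (a hazard). Kifer and Rapaport proved that under $\psi$-mixing this count is approximately geometric. Under $\phi$-mixing this was known only for $\ell=1$. We prove it for all $\ell$ under $\phi$-mixing with no assumption on the rate, provided each difference $q_{i+1}(k)-q_i(k)$ takes any given value $O(N^{1/\ell})$ times for $k<N$, and we show that this order cannot be increased. For shifts and polynomial $q_i$ with $\ell\ge2$ the law holds for cylinders of comparable probabilities around any two distinct nonperiodic points, and around any two distinct points if some $q_i$ is nonlinear. Under $\psi$-mixing we obtain an error bound which does not depend on the ratio of the probabilities of the two sets. The main tool is a coupling of the process of visits with an independent one which preserves multiple returns.
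\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Consider independent trials in which two mutually exclusive events have probabilities $\la_1$ and $\la_2$. The number of occurrences of the first event before the second one appears is geometric with the parameter $\la_2/(\la_1+\la_2)$. Kifer and Rapaport \cite{KR2} found that this law persists for multiple returns of weakly dependent processes. Let $T$ be the shift on a sequence space with an invariant probability $P$, let $V,W$ be small sets and let $q_1<\dots<q_\ell$ be increasing integer valued functions. Put
\begin{equation}\label{1.1}
\tau=\min\Big\{k\ge0:\prod_{i=1}^\ell\bbI_W\circ T^{q_i(k)}=1\Big\},\qquad
\Sigma=\sum_{0\le k<\tau}\ \prod_{i=1}^\ell\bbI_V\circ T^{q_i(k)},
\end{equation}
with $\min\emptyset=\infty$. They showed that for $\psi$-mixing $P$ the distribution of $\Sigma$ is close to the geometric one with the parameter
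\begin{equation}\label{1.2}
\rho=\frac{P(W)^\ell}{P(V)^\ell+P(W)^\ell},
\end{equation}
both for sets depending on one coordinate and for cylinders without short returns.

This result has been extended in two directions. Kifer \cite{Ki1} kept $\psi$-mixing and treated arrays, unions of cylinders, and nonperiodic points which are not shifts of each other. Kifer and Yang \cite{KY} passed to $\phi$-mixing shifts for $\ell=1$, and Kifer \cite{Ki2} treated arrays with $\ell=1$ and a summable coefficient $\phi$. The introduction of \cite{KY} points out that under $\phi$-mixing the method there applies neither to multiple returns nor to the stationary process setup of \cite{KR2}; see also \cite[Remark 2.10]{Ki1}. For single returns at consecutive times, limit laws which require no mixing rate are available from Abadi and Saussol \cite{AS} and from the abstract criteria of Zweim\"uller \cite{Zw}.

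We prove the geometric law for every $\ell$, in both setups, under $\phi$-mixing with an arbitrarily slow rate. This needs a bound on how often the differences $q_{i+1}(k)-q_i(k)$ repeat a value. The bound holds for all polynomial families allowed in \cite{KR2}, and we show that its order is optimal. If one of the polynomials is nonlinear then short returns play no role, so arbitrary disjoint sets of states and periodic points are covered too. The results apply, for instance, to the stationary Markov chain on $\{0,1,\dots\}$ which moves from $i$ to $i+1$ or to $0$ with equal probabilities, for which $\phi(n)\le2^{-n}$ while $\psi(n)=\infty$ for all $n$. We also sharpen the main estimate of \cite{KR2} under its original hypotheses. The factor $\rho^{-1}$ disappears, and the square roots of the small parameters become first powers up to a logarithm.

The difficulty with $\phi$-mixing is that it gives additive errors, whereas we must follow about $p^{-\ell}$ events of probability about $p^\ell$, where $p=P(V)+P(W)$. We show that if the process nearly forgets its past at each visit, then the conditional probability of a later visit has a small \emph{relative} error, apart from a remainder whose sum over the entire future is small (Lemma \ref{lem4.3}). This yields a coupling with an independent process in which many single visits may be lost but, with high probability, no multiple return is.

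Several ingredients are borrowed. The step by step coupling is that of Serfling \cite{Se}. Deducing an exponential law from the closeness of hitting and return time distributions is an idea of Hirata, Saussol and Vaienti \cite{HSV}. Lemma \ref{lem3.1} rests on the characterization of the geometric law that underlies Stein's method in Pek\"oz \cite{Pe}. The division into near and far indices follows \cite{AGG,KR1,KR2}, the treatment of overlapping words is similar to \cite{AV,Ki2}, and grouping visits into clusters is standard in compound Poisson approximation (see, for instance, \cite{GHV}).

Section \ref{sec2} contains the statements. In Section \ref{sec3} we give a criterion for geometric approximation and settle the $\psi$-mixing case. The coupling is constructed in Section \ref{sec4}. It is applied to stationary processes in Section \ref{sec5} and to shifts in Section \ref{sec6}.

\section{Preliminaries and main results}\label{sec2}

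\subsection{Stationary processes}
Let $\cA$ be a standard Borel space, $T$ the left shift on $\Omega=\cA^\bbZ$, $P$ a $T$-invariant probability, $\xi_t$ the coordinates and $\cF_{m,n}=\sigma(\xi_t:m\le t\le n)$. A one-sided stationary process has a two-sided extension with the same mixing coefficients, so this includes the setups of \cite{KR2}. For $n\ge1$ set (see \cite{Br})
\begin{gather*}
\phi(n)=\sup|P(B|A)-P(B)|,\qquad \phi^*(n)=\sup|P(A|B)-P(A)|,\\
\psi(n)=\sup\Big|\frac{P(A\cap B)}{P(A)P(B)}-1\Big|,
\end{gather*}
with suprema over $A\in\cF_{-\infty,0}$ and $B\in\cF_{n,\infty}$ of positive probability. Put $\phi(0)=\phi^*(0)=1$. We call $P$ $\phi$-mixing if $\phi(n)\to0$, reverse $\phi$-mixing if $\phi^*(n)\to0$, and $\psi$-mixing if $\psi(1)<\infty$ and $\psi(n)\to0$. The last property implies the other two.

Let $\bbN=\{0,1,\dots\}$. As in \cite{KR2}, we always assume that $q_1,\dots,q_\ell:\bbN\to\bbN$ are strictly increasing and that their \emph{gaps} satisfy
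\begin{equation}\label{2.1}
q_{i+1}(k)-q_i(k)\ge1,\qquad\lim_{k\to\infty}(q_{i+1}(k)-q_i(k))=\infty\qquad(1\le i<\ell).
\end{equation}
Let $\gamma(n)$ be the least $k_0$ such that all gaps are at least $2n$ for $k\ge k_0$, and set
\[
M(N)=\max_{i,r}\#\{k<N:q_{i+1}(k)-q_i(k)=r\}.
\]
For $\ell=1$ put $\gamma=M=0$. Under $\phi$-mixing we will require that for some $K$,
\begin{equation}\label{2.2}
M(N)\le KN^{1/\ell}\quad\text{for all }N\ge1.
\end{equation}
For polynomials satisfying (\ref{2.1}), such as $q_i(k)=i(k+1)$, the function $M$ is bounded. Boundedness of $M$ is also a part of Assumption 2.1 in \cite{Ki1}.

Given events $V,W$ of positive probability, define $\tau,\Sigma,\rho$ by (\ref{1.1}) and (\ref{1.2}) and write
\[
A_1=V,\quad A_2=W,\quad p_\al=P(A_\al),\quad p=p_1+p_2,\quad X_{k,\al}=\prod_{i=1}^\ell\bbI_{A_\al}\circ T^{q_i(k)}.
\]
We will estimate
\[
D(V,W)=d_{TV}(\cL(\Sigma),\Geo(\rho)),
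\]
where $\cL$ denotes the distribution, $d_{TV}(\mu,\nu)=\sup_B|\mu(B)-\nu(B)|$ and $\Geo(\rho)\{k\}=\rho(1-\rho)^k$ for $k\in\bbN$. Finally, put $\La_i(x)=x(1+|\ln x|)^i$ for $i=1,2$.

\begin{theorem}\label{thm2.1}
Let $P$ be $\phi$-mixing and let (\ref{2.2}) hold. Let $\Gamma_j,\Delta_j\subset\cA$ be disjoint Borel sets such that the probabilities of $V_j=\{\xi_0\in\Gamma_j\}$ and $W_j=\{\xi_0\in\Delta_j\}$ tend to zero and their ratio is bounded away from zero and infinity. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $P(\xi_r\in\Gamma_j\cup\Delta_j\mid\xi_0\in\Gamma_j\cup\Delta_j)\to0$ as $j\to\infty$ for each $r\ge1$;
\item[(b)] $\max_i(q_i(k+1)-q_i(k))\to\infty$ as $k\to\infty$.
\end{enumerate}
Then $D(V_j,W_j)\to0$. In particular, if $P(V_j)/P(W_j)\to\la$ then $\cL(\Sigma)$ converges in total variation to $\Geo((1+\la^\ell)^{-1})$.
\end{theorem}

Condition (a) is automatic when $\psi(1)<\infty$. To state an explicit bound, let $Z=(Z_t)_{t\in\bbZ}$ be a stationary process with values in a finite set containing a distinguished element $0$. We call $t$ a \emph{visit} if $Z_t\ne0$, and set
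\[
\delta^+(Z)=\sup|P(B|A)-P(B)|,
\]
where $B\in\sigma(Z_t:t\ge1)$, $A\in\sigma(Z_t:t\le0)$, $A\subset\{Z_0\ne0\}$ and $P(A)>0$. Let $\delta(Z)$ be the smaller of the values of $\delta^+$ for $Z$ and for its time reversal $(Z_{-t})$. For $s\in\bbZ$ the \emph{visit process} of $(V,W,s)$ is
\begin{equation}\label{2.3}
Z_t=(Z^1_t,Z^2_t)=(\bbI_V\circ T^t,\ \bbI_W\circ T^{t+s}),\qquad 0=(0,0).
\end{equation}

\begin{theorem}\label{thm2.2}
Assume (\ref{2.2}). There is $C=C(\ell,K)$ with the following properties.

(i) If $V\cap T^{-s}W=\emptyset$, $Z$ is given by (\ref{2.3}) and $\delta\ge\max(p,\delta(Z))$, then
\[
D(V,W)\le C\rho^{-1}\La_2(\delta).
\]

(ii) If $Z_t=\bbI_V\circ T^t$, $\delta\ge\max(P(V),\delta(Z))$ and $\la=NP(V)^\ell$, then
\[
d_{TV}\Big(\cL\Big(\sum_{k<N}X_{k,1}\Big),\Pois(\la)\Big)\le C(1+\la)\La_1(\delta),
\]
where $\Pois(\la)$ is the Poisson distribution with mean $\la$.
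\end{theorem}

The next result shows that (\ref{2.1}) alone is not enough under $\phi$-mixing.

\begin{theorem}\label{thm2.3}
Let $\ell\ge2$. Suppose that there are positive integers $N_j$ and $r_j\to\infty$ such that the sets $I_j=\{k<N_j:q_{i+1}(k)-q_i(k)=r_j\text{ for all }i<\ell\}$ satisfy
\[
|I_j|\big/\big(r_j+N_j^{1/\ell}\big)\to\infty.
\]
Then there are a $\phi$-mixing stationary process and disjoint sets $\Gamma_j,\Delta_j$ satisfying condition (a) of Theorem \ref{thm2.1} such that $P(W_j)\to0$ and $P(V_j)/P(W_j)\to1$, but $P\{\Sigma=0\}\to1$.
\end{theorem}

\begin{example}\label{ex2.4}
Let $q_1(k)=k$ and $q_2(k)=k+1+\lfloor k^\be\rfloor$, $0<\be\le1$. Then $M(N)\asymp N^{1-\be}$, so (\ref{2.2}) holds for $\be\ge1/2$. The gap equals $r$ for $\asymp r^{1/\be-1}$ indices of size $\asymp r^{1/\be}$, so Theorem \ref{thm2.3} applies for $\be<1/2$. Thus $1/2$ is the exact threshold.

For any $\ell\ge2$ and any positive nondecreasing $h(N)\to\infty$, condition (\ref{2.2}) cannot be replaced by $M(N)\le1+h(N)N^{1/\ell}$. Indeed, take $q_i(k)=\ell k^2+(i-1)r(k)$, where $r(k)=j$ on the first $\lfloor\min(4^j,h(4^j)4^{j/\ell})\rfloor$ integers $k\ge4^j$, $j\ge1$, and $r(k)=k+1$ elsewhere. These functions are strictly increasing and satisfy (\ref{2.1}) and the weaker bound. Theorem \ref{thm2.3} applies to them with $r_j=j$ and $N_j=2\cdot4^j$.
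\end{example}

Under $\psi$-mixing we need neither (\ref{2.2}) nor any control of $P(V)/P(W)$.

\begin{theorem}\label{thm2.5}
Let $P$ be $\psi$-mixing, let $V,W\in\cF_{0,L-1}$ be disjoint, and set
\[
\theta=\max_{\al=1,2}\ p_\al^{-1}\sum_{r=1}^{L-1}P\big((V\cup W)\cap T^{-r}A_\al\big).
\]
Then for all integers $R\ge L$ and $k_0\ge\gamma(R)$,
\begin{equation}\label{2.4}
D(V,W)\le k_0p+C\La_1\big(\theta+Rp+\psi(R)\big),\qquad C=C(\ell,\psi(1)).
\end{equation}
If $\max_i(q_i(k+1)-q_i(k))\ge L$ for all $k\ge k_0$, then $\theta$ may be replaced by $0$.
\end{theorem}

For $L=1$ we have $\theta=0$. Letting $p\to0$ and then $R\to\infty$, we see that Corollary 2.2 of \cite{KR2} holds without its assumption on the ratio of the probabilities.

\subsection{Shifts}
Now let $\cA$ be finite or countable, with at least two letters of positive probability. If $P$ is $\phi$-mixing then by \cite[Lemma 3.1]{KY} there is $\up>0$ such that
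\begin{equation}\label{2.5}
P(A)\le e^{-\up n}\quad\text{for every cylinder $A$ of length $n\ge1$}.
\end{equation}
By reflection the same holds under reverse $\phi$-mixing. For $a\in\cA^\bbN$ let $A_n^a=\{\xi_t=a_t,\ 0\le t<n\}$, and let $\Omega_P$ be the set of $a$ with $P(A^a_n)>0$ for all $n$. We write $T$ also for the shift on $\cA^\bbN$, and call $a$ periodic if $T^ra=a$ for some $r\ge1$. In this subsection
\[
V=A_n^b,\qquad W=A_m^a,\qquad a,b\in\Omega_P,\qquad L=\max(n,m).
\]
Consider all pairs of distinct occurrences of the words $v=b_0\dots b_{n-1}$ and $w=a_0\dots a_{m-1}$ in sequences from $\Omega$: two of $v$, two of $w$, or one of each. Let $\ka$ be the least possible distance between their left ends and $\bar\ka$ the least possible distance between their right ends. Then $\ka$ is the quantity $\ka^{b,a}_{n,m}$ of \cite{KR2}, and
\[
\ka,\bar\ka\le\min(n,m),\qquad|\ka-\bar\ka|\le|n-m|.
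\]
The main estimate of \cite{KR2} for $\psi$-mixing shifts is
\begin{equation}\label{2.6}
D(V,W)\le C\Big(\gamma(L)e^{-\up\ka/2}+\rho^{-1}\big(Le^{-\up\ka/2}+\psi(m)^{1/2}\big)\Big).
\end{equation}
(There the hazard is sought among $k\ge1$, which changes $D$ by at most $P(W)$.)

\begin{theorem}\label{thm2.6}
(i) If (\ref{2.2}) holds and $P$ is $\phi$-mixing then
\[
D(V,W)\le C\rho^{-1}\La_2\big(\phi(\lceil\bar\ka/2\rceil)+e^{-\up\bar\ka/2}\big),\qquad C=C(\ell,K,\up).
\]
Under reverse $\phi$-mixing the same holds with $\phi^*,\ka$ in place of $\phi,\bar\ka$.

(ii) If $P$ is $\psi$-mixing then, without assuming (\ref{2.2}),
\[
D(V,W)\le\gamma(L)p+C\La_1\big(e^{-\up\ka}+Lp+\psi(L)\big),\qquad C=C(\ell,\psi(1),\up).
\]
\end{theorem}

Since $p\le2e^{-\up\ka}$ and $\La_1(x)\le2\sqrt x$ for $x\le1$, part (ii) implies (\ref{2.6}) with the factor $\rho^{-1}$ deleted and with a constant that may depend on $\up$. For polynomials, convergence does not even require $\ka$ or $\bar\ka$ to grow.

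\begin{theorem}\label{thm2.7}
Let $P$ be $\phi$-mixing or reverse $\phi$-mixing, and let the $q_i$ be polynomials. Let $a\ne b$ belong to $\Omega_P$, and suppose that either some $q_i$ is nonlinear, or $\ell\ge2$ and $a,b$ are nonperiodic. If $n_j,m_j\to\infty$ and $P(A^b_{n_j})/P(A^a_{m_j})$ is bounded away from zero and infinity, then $D(A^b_{n_j},A^a_{m_j})\to0$.
\end{theorem}

We do not treat periodic points when all $q_i$ are linear. In that case multiple returns come in clusters already for Bernoulli measures (see \cite{KR1}).

\begin{corollary}\label{cor2.8}
Let $a,b\in\Omega_P$ be nonperiodic, with $T^ra\ne b$ and $T^rb\ne a$ for all $r\ge0$. Then $D(A^b_n,A^a_m)\to0$ along a sequence of pairs $n,m\to\infty$ in each of the following cases:
\begin{enumerate}
\item[(i)] $P$ is $\psi$-mixing and $(L+\gamma(L))p\to0$;
\item[(ii)] (\ref{2.2}) holds, $P(A^b_n)/P(A^a_m)$ is bounded above, and either $P$ is reverse $\phi$-mixing, or $P$ is $\phi$-mixing and $\ka-|n-m|\to\infty$.
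\end{enumerate}
Moreover, suppose that (\ref{2.2}) holds, $\phi$ decays exponentially, $\xi_0$ has finite entropy and $|m(n)-n|=o(n)$. Then $D(A^b_n,A^a_{m(n)})\to0$ exponentially fast for $P\times P$-almost all $(a,b)$.
\end{corollary}

If $\gamma$ grows at most polynomially then (i) applies whenever $\ln L=o(\min(n,m))$. The corresponding corollary in \cite{KR2} needs exponential $\psi$-mixing and $|m-n|=o(n)$, and holds for almost all pairs. The one in \cite{Ki1} needs a ratio bounded on both sides.

\section{Geometric approximation and the $\psi$-mixing case}\label{sec3}

Constants denoted by $C$ may change from line to line. We often use that $\La_1$ is increasing and that $\La_i(cx)\le\La_i(c)\La_i(x)$.

\subsection{Three lemmas}
In the first lemma $X_{k,\al}$ are arbitrary indicators.

\begin{lemma}\label{lem3.1}
Let $X_{k,\al}$, $k\ge0$, $\al=1,2$, take values in $\{0,1\}$. Set $\cH_k=\sigma(X_{l,\be}:l<k,\ \be=1,2)$, $\tilde X_{k,1}=X_{k,1}(1-X_{k,2})$ and $\tilde X_{k,2}=X_{k,2}$. Suppose that for some $\la_1,\la_2\in(0,1]$ and $\ve>0$,
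\begin{equation}\label{3.1}
E\big|E(\tilde X_{k,\al}|\cH_k)-\la_\al\big|\le\ve\la_\al\quad\text{for all }k,\al.
\end{equation}
Let $\tau=\min\{k:X_{k,2}=1\}$, $\Sigma=\sum_{k<\tau}X_{k,1}$ and $\rho=\la_2/(\la_1+\la_2)$. Then
\[
P\{\tau\ge N\}\le e^{-N\la_2}+\ve\ \text{ for all }N,\qquad d_{TV}(\cL(\Sigma),\Geo(\rho))\le6\La_1(\ve).
\]
\end{lemma}

\begin{proof}
We may assume $\ve<1$. By (\ref{3.1}), $P\{\tau\ge k+1\}\le(1-\la_2)P\{\tau\ge k\}+\ve\la_2$, which gives the first claim. Take $N=\lceil\la_2^{-1}\ln(1/\ve)\rceil$, so that $P\{\tau\ge N\}\le2\ve$. Put $S_k=\sum_{l<k}\tilde X_{l,1}$, $\Sigma'=S_{\min(\tau,N)}$ and $B_{k,j}=\{\tau\ge k,S_k=j\}\in\cH_k$. Define $u_j=\sum_{k<N}P(B_{k,j})$ and
\begin{gather*}
x_j=\sum_{k<N}E(\bbI_{B_{k,j}}\tilde X_{k,2})=P\{\tau<N,\Sigma'=j\},\\
y_j=\sum_{k<N}E(\bbI_{B_{k,j}}\tilde X_{k,1})=P\{\Sigma'>j\}.
\end{gather*}
For fixed $k$ the sets $B_{k,j}$ are disjoint, so (\ref{3.1}) yields
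\[
\sum_j|x_j-\la_2u_j|\le\ve N\la_2,\qquad\sum_j|y_j-\la_1u_j|\le\ve N\la_1.
\]
Let $\pi_j=P\{\Sigma'=j\}$ and $r_j=\pi_j-\la_2y_j/\la_1$. Since $\sum_j|\pi_j-x_j|\le2\ve$, we get $r:=\sum_j|r_j|\le2\ve(1+N\la_2)$. With $y_{-1}=1$ we have $\pi_j=y_{j-1}-y_j$, whence
\[
\pi_j=\rho y_{j-1}+(1-\rho)r_j,\qquad y_j=(1-\rho)(y_{j-1}-r_j).
\]
The second identity gives $\sum_j|y_j-(1-\rho)^{j+1}|\le r/\rho$, and then the first gives $\sum_j|\pi_j-\rho(1-\rho)^j|\le2r$. Therefore
\[
d_{TV}(\cL(\Sigma),\Geo(\rho))\le r+2\ve\le2\ve(3+\ln(1/\ve)).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem3.2}
Let $X$ be an indicator and $\la\ge0$. Let $\cH$ be generated by finitely many indicators, divided into near and far ones. Let $\cH'$ be generated by the far ones, and let $F$ be the event that some near one equals $1$. Then
\[
E|E(X|\cH)-\la|\le E|E(X|\cH')-\la|+2E(X\bbI_F)+2\la P(F).
\]
\end{lemma}

\begin{proof}
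The left side equals $E((X-\la)f)$ for a function $f$ of the indicators with $|f|\le1$. Replacing the near arguments by zeros gives an $\cH'$-measurable $f'$ with $|f'|\le1$ and $|f-f'|\le2\bbI_F$.
\end{proof}

Given $s\in\bbZ$, put $t_i(k,1)=q_i(k)$ and $t_i(k,2)=q_i(k)-s$. In terms of (\ref{2.3}) we then have $X_{k,\al}=\prod_iZ^\al_{t_i(k,\al)}$. Two distinct pairs $(k,\al)$ and $(l,\be)$ are called \emph{$g$-close} if $|t_i(k,\al)-t_i(l,\be)|\le g$ for all $i$.

\begin{lemma}\label{lem3.3}
Let $(Y_t)$ be i.i.d., $g\ge0$, and let $I^\al_t=F_\al(Y_{t-g},\dots,Y_t)$ be indicators with means $p^*_\al>0$, where $p_1^*+p_2^*\le p$. Set $X^*_{k,\al}=\prod_iI^\al_{t_i(k,\al)}$ and $\la_\al=(p_\al^*)^\ell$. Suppose that all gaps exceed $3g$ for $k\ge k_0$ and that, for some $\theta\ge0$, $E(X^*_{k,\al}X^*_{l,\be})\le\theta\la_\al$ for all $g$-close pairs with $k,l\ge k_0$. Then $(X^*_{k_0+k,\al})$ satisfies (\ref{3.1}) with $\ve=C(\ell)(g+1)(p+\theta)$.
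\end{lemma}

\begin{proof}
All indices below are at least $k_0$. The variable $X^*_{k,\al}$ depends on the disjoint blocks $[t_i(k,\al)-g,t_i(k,\al)]$, so it has mean $\la_\al$. Suppose that for each $i$ the $i$-th block of another pair $(l,\be)$ meets a block of $(k,\al)$, say the $f(i)$-th. The gaps exceed $2g$, so $f$ is strictly increasing. Thus $f$ is the identity and the pairs are $g$-close. Otherwise some factor of $X^*_{l,\be}$ is independent of $X^*_{k,\al}$. Hence for all distinct pairs,
\begin{equation}\label{3.2}
E(X^*_{k,\al}X^*_{l,\be})\le(p+\theta)\la_\al.
\end{equation}
Call $(l,\be)$ with $l<k$ near if one of its blocks meets a block of $(k,\al)$. There are at most $2\ell^2(2g+1)$ near pairs, and the family of far indicators is independent of $X^*_{k,\al}$. Lemma \ref{lem3.2} gives
\[
E|E(X^*_{k,\al}|\cH_k)-\la_\al|\le4\ell^2(2g+1)(2p+\theta)\la_\al,
\]
where $\cH_k$ is generated by $X^*_{l,\be}$, $k_0\le l<k$. By (\ref{3.2}), passing from $X^*_{k,1}$ to $X^*_{k,1}(1-X^*_{k,2})$ adds at most $(p+\theta)\la_1$.
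\end{proof}

\subsection{Proof of Theorem \ref{thm2.5}}
We may assume $\psi(R)\le1/2$. Discarding the indices $k<k_0$ changes $\Sigma$ with probability at most $k_0p$, and $X_{k,1}X_{k,2}=0$. By Lemma \ref{lem3.1} it suffices to verify (\ref{3.1}) for the remaining indices, with $\la_\al=p_\al^\ell$ and $\ve=C(\theta+Rp+\psi(R))$.

Fix $k\ge k_0$ and $\al$. The \emph{windows} of $k$ are the intervals $[q_i(k),q_i(k)+L-1]$. Call $l\in[k_0,k)$ near if $|q_i(l)-q_j(k)|<2R$ for some $i,j$. There are at most $4\ell^2R$ near indices, so in Lemma \ref{lem3.2} we have $P(F)\le4\ell^2Rp$.

The far indicators depend on coordinates at distance at least $R$ from the windows of $k$. These coordinates form at most $\ell+1$ intervals. We argue as in \cite[Lemma 3.3]{KR1}. Let $B=\bigcap B_i$, with one event $B_i$ for each interval. Applying the definition of $\psi$ repeatedly, we find that both
\[
\frac{E(\bbI_BX_{k,\al})}{\la_\al\prod P(B_i)}\quad\text{and}\quad\frac{P(B)}{\prod P(B_i)}
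\]
lie between $(1-\psi(R))^{2\ell}$ and $(1+\psi(R))^{2\ell}$, unless some $B_i$ is null. Thus
\[
|E(\bbI_BX_{k,\al})-\la_\al P(B)|\le C\psi(R)\la_\al P(B).
\]
This inequality passes to disjoint unions and monotone limits, and so $E|E(X_{k,\al}|\cH')-\la_\al|\le C\psi(R)\la_\al$.

It remains to bound $e_l=E(X_{k,\al}(X_{l,1}+X_{l,2}))$ for near $l$. Suppose first that $q_i(k)-q_i(l)\ge L$ for some $i$, and take the least such $i$. The $i$-th window of $l$ lies before the $i$-th window of $k$. If $i>1$ it lies after the $(i-1)$-th one, because $q_i(l)\ge q_{i-1}(l)+2L>q_{i-1}(k)+L$. So it is disjoint from all windows of $k$, and $e_l\le(1+\psi(1))^\ell p\la_\al$.

For the other near $l$ the numbers $r=q_1(k)-q_1(l)$ are distinct and lie in $[1,L-1]$. Keeping only the first window of $l$ we get
\[
e_l\le(1+\psi(1))^{\ell-1}P\big((V\cup W)\cap T^{-r}A_\al\big)p_\al^{\ell-1}.
\]
There are no such $l$ under the additional assumption in the theorem. Summing, $E(X_{k,\al}\bbI_F)\le C(Rp+\theta)\la_\al$, and Lemma \ref{lem3.2} completes the proof. \qed

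\section{Coupling with an independent process}\label{sec4}

In this section $Z_t=Z_0\circ T^t$ takes finitely many values and $e$ runs over the nonzero ones. We write
\[
\mu_e=P\{Z_0=e\},\quad U=\{Z_0\ne0\},\quad p=P(U)>0,\quad\cG_t=\sigma(Z_u:u\le t).
\]
A finite family of integer tuples $t_1<\dots<t_\ell$, with repetitions allowed, has \emph{multiplicity at most $M$} if for each $i<\ell$ and each $r$ at most $M$ of its members satisfy $t_{i+1}-t_i=r$. Given another process $Y$, a tuple is \emph{spoiled} if the vectors $(Z_{t_i})_{i\le\ell}$ and $(Y_{t_i})_{i\le\ell}$ differ and at least one of them has no zero entry.

\begin{theorem}\label{thm4.1}
Let $\max(p,\delta(Z))\le\delta\le1/4$. On an extension of the probability space there is an i.i.d. process $Y$ with $\cL(Y_0)=\cL(Z_0)$ such that in any family of $N$ tuples of multiplicity at most $M$ the expected number of spoiled tuples is at most
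\[
C(\ell)\La_1(\delta)(Np^\ell+Mp).
\]
\end{theorem}

The statement is invariant under time reversal, so we assume that $\delta^+(Z)\le\delta$. Applying the definition of $\delta^+$ to the countable algebra of events determined by finitely many $Z_t$, $t\ge1$, we obtain
\begin{equation}\label{4.1}
d_{TV}\big(\cL((Z_t)_{t\ge1}|\cG_0),\cL((Z_t)_{t\ge1})\big)\le\delta\quad\text{a.s. on }U.
\end{equation}
Put $\eta=\La_1(\delta)\le1$ and
\[
h_t^e=P(Z_t=e|\cG_{t-1}),\qquad d_t=\sum_e|h_t^e-\mu_e|.
\]

\subsection{Preliminary lemmas}

\begin{lemma}\label{lem4.2}
$Ed_0\le17p\eta$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the first visit $t\ge1$. Consider the vectors $\mu=(\mu_e)$, $f(t)=(P\{\sigma=t,Z_t=e\})_e$ and $F(t)=\sum_{1\le u<t}f(u)$, with the norm $\|x\|=\sum_e|x_e|$. Decompose $\{Z_t=e\}$ according to the last visit in $[1,t-1]$, if there is one. Stationarity gives
\[
\mu_e=f_e(t)+P(U\cap\{\sigma<t,Z_\sigma=e\}).
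\]
So $\|f(t)-\mu+pF(t)\|\le2p\delta$ by (\ref{4.1}). The vector $H(t)=F(t)-p^{-1}(1-(1-p)^{t-1})\mu$ therefore satisfies $H(1)=0$ and $\|H(t+1)-(1-p)H(t)\|\le2p\delta$. Hence $\|H(t)\|\le2\delta$, and for all $t\ge1$,
\begin{equation}\label{4.2}
\|f(t)-(1-p)^{t-1}\mu\|\le4p\delta,\qquad|P\{\sigma\ge t\}-(1-p)^{t-1}|\le2\delta.
\end{equation}

Let $t_*=\lceil p^{-1}\ln(1/\delta)\rceil$. We split $Ed_0$ according to the last visit before $0$. Since $d_0\le P(U|\cG_{-1})+p$, the event that $[-t_*,-1]$ contains no visit contributes at most
\[
P\{\sigma=t_*+1\}+pP\{\sigma>t_*\}\le5p\delta+3p\delta
\]
by (\ref{4.2}). By stationarity the remaining contribution is $\sum_{t=1}^{t_*}E(\bbI_U\bbI_{\{\sigma\ge t\}}d_t)$. On $\{\sigma\ge t\}$ we have $Z_1=\dots=Z_{t-1}=0$, so there $h_t^e$ coincides with a $\cG_0$-measurable variable. Consequently
\[
E(\bbI_{\{\sigma\ge t\}}d_t|\cG_0)=\sum_e\big|P(\sigma=t,Z_t=e|\cG_0)-\mu_eP(\sigma\ge t|\cG_0)\big|.
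\]
By (\ref{4.1}) and (\ref{4.2}), on $U$ this is at most
\[
\sum_e|P(\sigma=t,Z_t=e|\cG_0)-f_e(t)|+4p\delta+3p\delta.
\]
The first terms sum over $t$ to at most $2\delta$, again by (\ref{4.1}). Since $pt_*\le1+\ln(1/\delta)$, we conclude that $Ed_0\le8p\delta+p(2\delta+7p\delta t_*)\le17p\eta$.
\end{proof}

\begin{lemma}\label{lem4.3}
Almost surely on $U$, for all finite $J\subset\{1,2,\dots\}$,
\[
\sum_{t\in J}E(d_t|\cG_0)\le14\eta(1+8p|J|).
\]
\end{lemma}

\begin{proof}
Let $k_*=\lfloor1/(4p)\rfloor\ge1/(8p)$. Let $\Theta$ be the supremum, over $|J|\le k_*$, of the essential supremum on $U$ of the left side. It is finite because $d_t\le2$. Any $J$ splits into at most $1+8p|J|$ sets of size at most $k_*$, so it suffices to prove that $\Theta\le14\eta$.

Fix $J$ with $|J|\le k_*$. Let $\sigma$ now be the first visit in $J$, or $\infty$ if there is none. On $U$ we have $P(\sigma<\infty|\cG_0)\le p|J|+\delta\le1/2$. Conditioning on $\cG_u$ on each event $\{\sigma=u\}$ and using stationarity, we get
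\begin{equation}\label{4.3}
E\Big(\sum_{t\in J,\,t>\sigma}d_t\,\Big|\,\cG_0\Big)\le\Theta/2\quad\text{on }U.
\end{equation}

Write $Z^-=(Z_t)_{t\le0}$ and $Z^+=(Z_t)_{t\ge1}$. Represent $c_t^e=\operatorname{sign}(h_t^e-\mu_e)$ as a Borel function of $(Z_u)_{u<t}$ bounded by $1$, and define
\[
\Phi(Z^-,Z^+)=\sum_{t\in J}\bbI_{\{\sigma\ge t\}}\sum_ec_t^e\,(\bbI_{\{Z_t=e\}}-\mu_e).
\]
Since $\{\sigma\ge t\}\in\cG_{t-1}$, we have $E(\Phi|\cG_0)=E(\sum_{t\in J,\,t\le\sigma}d_t|\cG_0)$. At most one visit enters the sum defining $\Phi$, so $|\Phi|\le1+p|J|\le5/4$ for all values of the arguments. By (\ref{4.1}), for almost every past $z$ with $z_0\ne0$,
\[
E(\Phi|Z^-=z)\le E\Phi(z,Z^+)+5\delta/2,
\]
where on the right $z$ is frozen and $Z^+$ has its unconditional distribution. In $\Phi(z,Z^+)$ the coefficient of $\bbI_{\{Z_t=e\}}-\mu_e$ is a function of $Z_1,\dots,Z_{t-1}$ bounded by $1$. Hence $E\Phi(z,Z^+)\le|J|Ed_0\le17\eta/4$ by Lemma \ref{lem4.2}. Together with (\ref{4.3}) this gives $\Theta\le\Theta/2+27\eta/4$, and so $\Theta\le14\eta$.
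\end{proof}

The next lemma is the only place where multiplicity is used. It needs only stationarity.

\begin{lemma}\label{lem4.4}
Let $f\ge0$ be bounded and $x,y\ge0$. Suppose that a.s. on $U$,
\[
\sum_{t\in J}E(f\circ T^t|\cG_0)\le x|J|+y\quad\text{for all finite }J\subset[r_0,\infty).
\]
Consider finitely many events $B_k\in\cG_{u_k}$ with $B_k\subset\{Z_{u_k}\ne0\}$ and integers $v_k\ge u_k+r_0$, such that $v_k-u_k$ takes no value more than $M$ times. Then
\[
\sum_kE(\bbI_{B_k}f\circ T^{v_k})\le x\sum_kP(B_k)+yMP(U).
\]
\end{lemma}

\begin{proof}
Set $w_t=\bbI_U(E(f\circ T^t|\cG_0)-x)^+$. There are countably many sets $J$, so almost surely the hypothesis holds for all of them at once. Applying it to finite subsets of $\{t\ge r_0:w_t>0\}$ gives $\sum_{t\ge r_0}w_t\le y\bbI_U$. After a shift by $u_k$, the $k$-th term is at most $xP(B_k)+Ew_{v_k-u_k}$. Now sum over $k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm4.1}}
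Let $(\omega_t)$ be i.i.d. uniform variables independent of the original process, and put $\cG'_t=\sigma(Z_u,\omega_u:u\le t)$. Then $\cL(Z_t|\cG'_{t-1})=\cL(Z_t|\cG_{t-1})$. Using the maximal coupling of this distribution with $\cL(Z_0)$, define $Y_t$ as a function of $(h_t^e)_e$, $Z_t$ and $\omega_t$ so that
\[
\cL(Y_t|\cG'_{t-1})=\cL(Z_0),\qquad P(Y_t\ne Z_t|\cG'_{t-1})\le d_t.
\]
The process $Y$ is i.i.d.

Fix a tuple. Let $B_j=\{Z_{t_i}\ne0\text{ for all }i\le j\}$, with $B_0$ the whole space, and set $r_j=E(\bbI_{B_{j-1}}d_{t_j})$ and $r=\sum_{j=1}^\ell p^{\ell-j}r_j$. Conditioning on $\cG_{t_j-1}$ gives
\begin{equation}\label{4.4}
P(B_j)\le pP(B_{j-1})+r_j,
\end{equation}
so $P(B_\ell)\le p^\ell+r$. Let $B^*=\{Y_{t_i}\ne0\text{ for all }i\}$, and let $F$ be the event that the two vectors agree. Splitting according to the first place where they differ, we get $P(B^*\setminus F)\le r$. Since $B_\ell\cap F=B^*\cap F$ and $P(B^*)=p^\ell$,
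\[
P(B_\ell\setminus F)=P(B_\ell)-p^\ell+P(B^*\setminus F)\le2r.
\]
So the tuple is spoiled with probability at most $3r$.

Let $m_j$ and $R_j$ be the sums of $P(B_j)$ and of $r_j$ over the family. Then $m_1=Np$, and $R_1\le17\eta Np$ by Lemma \ref{lem4.2}. For $j\ge2$, Lemmas \ref{lem4.3} and \ref{lem4.4} with $f=d_0$, together with (\ref{4.4}), give
\[
R_j\le112\eta p\,m_{j-1}+14\eta Mp,\qquad m_j\le pm_{j-1}+R_j.
\]
By induction $m_j\le C(Np^j+Mp)$ and $R_j\le C\eta(Np^j+Mp)$. The expected number of spoiled tuples is thus at most $3\sum_jp^{\ell-j}R_j\le C\eta(Np^\ell+Mp)$. \qed

\subsection{Proof of Theorem \ref{thm2.2}}
Both bounds are trivial for $\delta>1/4$. Otherwise let $Y$ be given by Theorem \ref{thm4.1}.

(i) Here $P(U)=p_1+p_2$ and $Y_t=(Y_t^1,Y_t^2)$ with $Y_t^1Y_t^2=0$. Define $X^*_{k,\al}=\prod_iY^\al_{t_i(k,\al)}$ and the corresponding $\tau^*,\Sigma^*$. If two pairs are $0$-close then $\al\ne\be$, and the product of their indicators vanishes. Lemma \ref{lem3.3} with $g=k_0=\theta=0$ and Lemma \ref{lem3.1} give, for $N=\lceil p_2^{-\ell}\ln(1/\delta)\rceil$,
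\[
d_{TV}(\cL(\Sigma^*),\Geo(\rho))\le C\La_1(\delta),\qquad P\{\tau^*\ge N\}\le C\delta.
\]
The $2N$ tuples $(t_i(k,\al))_i$, $k<N$, have multiplicity at most $2KN^{1/\ell}$. If none is spoiled and $\tau^*<N$, then $\Sigma=\Sigma^*$. We have
\[
1\le Np^\ell\le(1+\ln(1/\delta))(p/p_2)^\ell\le2^{\ell-1}\rho^{-1}(1+\ln(1/\delta)),
\]
and in particular $N^{1/\ell}p\le Np^\ell$. So some tuple is spoiled with probability at most $C\rho^{-1}\La_2(\delta)$, which proves (i).

(ii) Now $p=P(V)$. With $X_k^*=\prod_iY_{q_i(k)}$, the sums $\sum_{k<N}X_{k,1}$ and $\sum_{k<N}X^*_k$ differ with probability at most $C\La_1(\delta)(\la+K\la^{1/\ell})$. Write $l\sim k$ if the tuples of $l$ and $k$ intersect. For each $k$ this happens for at most $\ell^2$ values of $l$, and $X_k^*$ is independent of $(X_l^*)_{l\not\sim k}$. In this situation \cite[Theorem 1]{AGG} bounds the distance between $\cL(\sum_{k<N}X_k^*)$ and $\Pois(\la)$ by
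\[
\sum_{l\sim k}EX^*_k\,EX^*_l+\sum_{l\sim k,\ l\ne k}E(X_k^*X_l^*)\le2\ell^2Np^{\ell+1}\le2\ell^2\la\delta,
\]
where the sums are over $k,l<N$. \qed

\section{Multiple returns for a stationary process}\label{sec5}

\subsection{Clusters of visits}
In the presence of short returns $\delta(Z)$ need not be small, and we will apply Theorem \ref{thm4.1} to a process of clusters instead. Denote by $\phi_Z$ the $\phi$-coefficient of $Z$. Fix a nonincreasing sequence $\phi_0(n)\to0$ and $g_0\ge1$ with $\phi_0(g_0)\le1/4$. We keep the notation $U$ and $\cG_t$.

\begin{lemma}\label{lem5.1}
Suppose that $\phi_Z\le\phi_0$ and $P(U)\le p\le1/6$. Let $h\ge0$, $R\ge g_0$ and $y=2(h+g_0)\phi_0(R)$. Let $B,B^1,\dots,B^\ell$ be subsets of $U$ belonging to $\sigma(Z_u:-h\le u\le0)$.

(i) For finite $J\subset[h+R,\infty)$, almost surely $\sum_{t\in J}P(T^{-t}B|\cG_0)\le6P(B)|J|+y$.

(ii) For a family of $N$ tuples of multiplicity at most $M$ with all $t_{i+1}-t_i\ge h+R$, the sum of $P(\bigcap_iT^{-t_i}B^i)$ is at most $6^\ell N\prod_iP(B^i)+\ell yMp$.
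\end{lemma}

\begin{proof}
(i) Assume $P(B)>0$. Split $J$ into residue classes modulo $h+g_0$, and split these into pieces $J'$ with $P(B)|J'|\le1/4$. At most $h+g_0+8P(B)|J|$ pieces are needed. Given $\cG_0$, some $T^{-t}B$ with $t\in J'$ occurs with probability at most $P(B)|J'|+\phi_0(R)$. Given $\cG_u$ with $u\in J'$, one with $t>u$ occurs with probability at most $1/4+\phi_0(g_0)\le1/2$. So the conditional expected number of occurrences in $J'$ is at most $2(P(B)|J'|+\phi_0(R))$. Sum over the pieces and use $\phi_0(R)\le1/4$.

(ii) Let $m_j$ be the sum of $P(\bigcap_{i\le j}T^{-t_i}B^i)$ over the family. Then $m_1=NP(B^1)$, and $m_j\le6P(B^j)m_{j-1}+yMp$ by (i) and Lemma \ref{lem4.4}. Iterate, using $6P(B^j)\le1$.
\end{proof}

\begin{proposition}\label{prop5.2}
Assume (\ref{2.2}). Consider a sequence $(V,W,s)=(V_j,W_j,s_j)$ along which $p\to0$ and $p_1/p_2$ is bounded away from zero and infinity. Suppose that all the visit processes (\ref{2.3}), or all their time reversals, have $\phi$-coefficients bounded by $\phi_0$. Suppose also that for each $g$ there are $k_j$ and $\theta_j$, with $k_jp\to0$ and $\theta_j\to0$, such that for large $j$ all $g$-close pairs with $k,l\ge k_j$ satisfy
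\begin{equation}\label{5.1}
\min_iP\big(T^{-q_i(k)}A_\al\cap T^{-q_i(l)}A_\be\big)\le\theta_jp.
\end{equation}
Then $D(V_j,W_j)\to0$.
\end{proposition}

\begin{proof}
Assume first that $\phi_Z\le\phi_0$. Fix $x\ge1$ and large integers $g\ge g_0$, $G\ge2g$ and $R\ge g_0$. Set
\[
h=G+g,\quad N=\lceil xp^{-\ell}\rceil,\quad k_0=\max(k_j,\gamma(h+R)),\quad J=[k_0,k_0+N).
\]
Below, $o(1)$ refers to $j\to\infty$ with these parameters fixed. Constants $C$ do not depend on $j,x,g,G,R$, while $C_x$ may depend on $x$. We have $k_0p\to0$. So for large $j$, (\ref{2.2}) shows that the $2N$ tuples $(t_i(k,\al))_i$, $k\in J$, have multiplicity at most $M$ with $Mp\le C_x$. Their gaps exceed both $h+R$ and $3g$.

\emph{Step 1: most visits lie in clusters.} Call a visit $t$ a \emph{start} if $[t-G,t-1]$ contains no visit, and say that it covers $t,\dots,t+g$. Distinct starts are more than $G$ apart, so no time is covered twice. Define
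\[
\hat Z_t=(Z_t,\dots,Z_{t+g})\ \text{ if $t$ is a start},\qquad\hat Z_t=0\ \text{ otherwise}.
\]
For $0\le u\le g$ let $f_u^\al(z_0,\dots,z_g)=z_u^\al$ and $f^\al_u(0)=0$. Then
\begin{equation}\label{5.2}
\hat I_t^\al:=\max_uf_u^\al(\hat Z_{t-u})=\sum_uf_u^\al(\hat Z_{t-u})=Z_t^\al\,\bbI_{\{t\text{ is covered}\}}.
\end{equation}
Let $B\in\sigma(Z_u:-h\le u\le0)$ be the event that $0$ is an uncovered visit. On $B$ there is a visit in $[-h,-g-1]$, since otherwise the first visit in $[-g,0]$ would be a start. Lemma \ref{lem5.1}(i), with $U,0,g$ in the roles of $B,h,R$, gives
\begin{equation}\label{5.3}
P(B)\le\sum_{r=g+1}^hP(U\cap T^{-r}U)\le p\,(6pG+2g_0\phi_0(g)).
\end{equation}
In particular, starts have positive probability when $g$ and then $j$ are large. Put $\hat X_{k,\al}=\prod_i\hat I^\al_{t_i(k,\al)}$. If $\hat X_{k,\al}\ne X_{k,\al}$ then all $t_i(k,\al)$ are visits and one of them is uncovered. Apply Lemma \ref{lem5.1}(ii) with one $B^i$ equal to $B$ and the others equal to $U$. This gives
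\begin{equation}\label{5.4}
P\{\hat X_{k,\al}\ne X_{k,\al}\text{ for some }k\in J,\al\}\le C_x(\phi_0(g)+h\phi_0(R))+o(1).
\end{equation}

\emph{Step 2: coupling the clusters.} Let $A\subset\{\hat Z_0\ne0\}$ belong to $\sigma(\hat Z_t:t\le0)\subset\cG_g$, and let $F\in\sigma(\hat Z_t:t\ge1)$. Let $F'$ be obtained from $F$ by substituting zeros for $\hat Z_1,\dots,\hat Z_{2G}$. Let $H$ be the event that $Z$ has a visit in $(G,2G]$. Both $F'$ and $H$ belong to $\sigma(Z_t:t>G)$, and $F$ agrees with $F'$ on $A\setminus H$. Hence
\[
P(F|A)\le P(F'\cup H)+\phi_0(G-g)\le P(F)+3Gp+\phi_0(G-g).
\]
The same holds for the complement of $F$. Thus for large $G$ and then large $j$, Theorem \ref{thm4.1} applies to $\hat Z$ with $\delta=\phi_0(G-g)+1/G$. Let $Y$ be the resulting i.i.d. process and set
\[
I_t^\al=\max_uf_u^\al(Y_{t-u}),\qquad X^*_{k,\al}=\prod_iI^\al_{t_i(k,\al)}.
\]
If $X^*_{k,\al}\ne\hat X_{k,\al}$ then one of the tuples $(t_i(k,\al)-u_i)_i$ with $0\le u_i\le g$ is spoiled for $\hat Z$ and $Y$. Using Theorem \ref{thm4.1} for each choice of $(u_i)$, we obtain
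\begin{equation}\label{5.5}
P\{X^*_{k,\al}\ne\hat X_{k,\al}\text{ for some }k\in J,\al\}\le C_x(g+1)^\ell\La_1(\delta).
\end{equation}

\emph{Step 3: the independent model.} By (\ref{5.2}), $\sum_uEf_u^\al(Y_0)=E\hat I_0^\al$ lies between $p_\al-P(B)$ and $p_\al$. By Bonferroni's inequality, $p_\al^*=EI_0^\al$ satisfies $p_\al-P(B)-p^2\le p_\al^*\le p_\al$. So by (\ref{5.3}),
\begin{equation}\label{5.6}
1-C\phi_0(g)-o(1)\le p_\al^*/p_\al\le1,
\end{equation}
and $p_\al^*\ge p/C$ when $g$ and then $j$ are large. Next, bound each maximum in $I_t^\al I_{t'}^\be$ by a sum. The terms involving two different $Y_v$ have total expectation at most $p^2$. The terms involving a single $Y_v$ have the same expectations as for $\hat Z$, so by (\ref{5.2}) they contribute at most $E(\hat I_t^\al\hat I_{t'}^\be)$. Hence
\[
E(I_t^\al I_{t'}^\be)\le E(Z_t^\al Z_{t'}^\be)+p^2.
\]
For $g$-close pairs with $k,l\ge k_0$, the products $I^\al_{t_i(k,\al)}I^\be_{t_i(l,\be)}$, $i\le\ell$, are independent because the gaps exceed $3g$. By (\ref{5.1}),
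\[
E(X^*_{k,\al}X^*_{l,\be})\le(\theta_j+p)p^\ell\le C(\theta_j+p)(p_\al^*)^\ell.
\]
Lemmas \ref{lem3.3} and \ref{lem3.1} therefore apply with $\ve=o(1)$. Let $\Sigma^*$ be the count until the hazard for $(X^*_{k,\al})_{k\ge k_0}$. Its distribution is within $o(1)$ of $\Geo(\rho^*)$, where $\rho^*$ is defined by (\ref{1.2}) using $p_1^*,p_2^*$. The probability that this hazard does not occur in $J$ is at most $e^{-x/C}+o(1)$. Generating two geometric variables from the same uniform ones and using (\ref{5.6}), we also have
\[
d_{TV}(\Geo(\rho),\Geo(\rho^*))\le|\rho-\rho^*|/\rho\le C\phi_0(g)+o(1).
\]

The indices $k<k_0$ affect $\Sigma$ with probability at most $k_0p=o(1)$. Together with (\ref{5.4}) and (\ref{5.5}), these estimates bound $\limsup_jD(V_j,W_j)$ by
\[
e^{-x/C}+C_x\Big(\phi_0(g)+(g+1)^\ell\La_1\big(\phi_0(G-g)+G^{-1}\big)+(G+g)\phi_0(R)\Big).
\]
Let $R$, $G$, $g$ and $x$ tend to infinity in this order.

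If the mixing assumption concerns the reversed processes, perform Steps 1 and 2 for them and for the reflected tuples, which have the same gaps and multiplicity. In the original time, $I_t^\al$ is again a function of $g+1$ consecutive i.i.d. variables, so Step 3 is unchanged.
\end{proof}

\subsection{Proof of Theorem \ref{thm2.1}}
Apply Proposition \ref{prop5.2} with $s=0$ and $\phi_0=\phi$. For $k=l$ and $\al\ne\be$ the left side of (\ref{5.1}) vanishes. If $k\ne l$ and the pairs are $g$-close, then $1\le|q_1(k)-q_1(l)|\le g$, so (a) gives (\ref{5.1}) with $k_j=0$. Under (b) there are no $g$-close pairs with $k\ne l$ once $k$ and $l$ exceed a constant depending on $g$. \qed

\subsection{Proof of Theorem \ref{thm2.3}}
Passing to a subsequence, assume that $|I_j|\ge4^{j\ell}(r_j+N_j^{1/\ell})$ for $j\ge1$. Put $\ve_j=2^{-j}$ and $\pi_j=\ve_j/(r_j+N_j^{1/\ell})\le\ve_j/2$. Then
\begin{equation}\label{5.7}
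r_j\pi_j\to0,\qquad N_j\pi_j^\ell\to0,\qquad|I_j|\pi_j\ve_j^{\ell-1}\to\infty.
\end{equation}
Let $\omega_t^j$, $t\in\bbZ$, $j\ge1$, be independent and uniform on $[0,1]$. Define $\zeta^j_t$ as follows:
\begin{itemize}
\item $\zeta^j_t=1$ if $\omega^j_t>1-\pi_j$;
\item $\zeta_t^j=2$ if $\omega_t^j\le\pi_j$, or if $\omega_t^j\le\ve_j$ and the last $u<t$ with $\zeta_u^j=2$ is $t-r_j$;
\item $\zeta_t^j=0$ otherwise.
\end{itemize}
The recursion restarts whenever $\omega_t^j\le\pi_j$, so it defines a stationary process. Let $\xi_t=(\zeta_t^j)_{j\ge1}$. Let $\Gamma_j$ and $\Delta_j$ be the sets where the $j$-th coordinate equals $1$ and $2$, respectively.

We have $P(V_j)=\pi_j$ and $\pi_j\le P(W_j)\le\pi_j+\ve_jP(W_j)$, so the ratio tends to $1$. For $1\le r<r_j$,
\[
P\{\zeta_0^j\ne0,\zeta_r^j\ne0\}\le2\pi_jP\{\zeta_0^j\ne0\}+P\{\zeta^j_{r-r_j}=2,\zeta_0^j=1\}\le3\pi_jP\{\zeta_0^j\ne0\},
\]
which gives condition (a).

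To verify $\phi$-mixing, construct a copy $\xi'$ from the same $\omega_t^j$ for $t\ge1$ and from independent ones for $t\le0$. It is independent of the past of $\xi$. Condition on both pasts. The $j$-th components agree from the first $t\ge1$ with $\omega_t^j\le\pi_j$ onwards. Each past also specifies at most one time $t\ge1$ lying $r_j$ steps after its last value $2$. If $\omega_t^j>\ve_j$ at these (at most two) times, then the $j$-th components agree for all $t\ge1$. Hence, by dominated convergence,
\[
\phi(n)\le\sum_j\min\big(2\ve_j,(1-\pi_j)^n\big)\to0.
\]

For $k\in I_j$ let $F_k$ be the event that $\omega^j_{q_1(k)}\le\pi_j$, that $\omega_t^j>\pi_j$ for $q_1(k)<t\le q_\ell(k)$, and that $\omega^j_{q_i(k)}\le\ve_j$ for all $i\ge2$. On $F_k$ we have $X_{k,2}=1$. Moreover
\[
P(F_k)\ge\pi_j(\ve_j/2)^{\ell-1}(1-\pi_j)^{\ell r_j},
\]
so $\sum_{k\in I_j}P(F_k)\to\infty$ by (\ref{5.7}). For $k<l$ the events $F_k$ and $F_l$ are disjoint if $q_1(l)\le q_\ell(k)$, and independent otherwise. So the variance of $\sum\bbI_{F_k}$ does not exceed its mean, and Chebyshev's inequality gives $P\{\tau<N_j\}\to1$. On the other hand, $\sum_{k<N_j}EX_{k,1}=N_j\pi_j^\ell\to0$. Thus $P\{\Sigma=0\}\to1$. \qed

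\section{Returns to cylinder sets for shifts}\label{sec6}

\subsection{A lemma}
If occurrences of words are recorded at their right ends, the visit process mixes at a rate that does not depend on the words or on their lengths.

\begin{lemma}\label{lem6.1}
Let $P$ be $\phi$-mixing and let $Z$ be the visit process of $(A_n^b,A_m^a,n-m)$. Then for all $h\ge1$,
\[
\phi_Z(h)\le\phi(\lceil h/2\rceil)+2(1-e^{-\up})^{-1}e^{-\up h/2}.
\]
If $P$ is reverse $\phi$-mixing, the same bound with $\phi^*$ holds for the time reversal of the visit process of $(A_n^b,A_m^a,0)$.
\end{lemma}

\begin{proof}
After a translation of time, $Z_t$ records whether $v$ and whether $w$ ends at $t$. Then $\cG_0\subset\cF_{-\infty,0}$. Let $g=\lceil h/2\rceil$, and let $Z'_t$ record only the occurrences lying in $[g,\infty)$. Let $H\in\cF_{g,\infty}$ be the event that $\xi_g\dots\xi_t$ is a suffix of $v$ or of $w$ for some $t\ge h$. Outside $H$ we have $Z_t=Z'_t$ for all $t\ge h$, and by (\ref{2.5}),
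\[
P(H)\le2\sum_{t\ge h}e^{-\up(t-g+1)}\le2(1-e^{-\up})^{-1}e^{-\up h/2}.
\]
It follows that $B\cup H\in\cF_{g,\infty}$ for every $B\in\sigma(Z_t:t\ge h)$. So for $A\in\cG_0$ of positive probability,
\[
P(B|A)\le P(B\cup H)+\phi(g)\le P(B)+P(H)+\phi(g).
\]
The same applies to the complement of $B$. The second claim follows by reflection, which turns left ends into right ends.
\end{proof}

\subsection{Proofs of Theorem \ref{thm2.6} and Corollary \ref{cor2.8}}
(i) The bound is trivial if $\bar\ka=0$. Otherwise take $s=n-m$. Then $V\cap T^{-s}W=\emptyset$, and $Z_0\ne0$ forces $Z_1=\dots=Z_{\bar\ka-1}=0$. Substituting zeros for these variables in an event from $\sigma(Z_t:t\ge1)$ does not change it on $U$, and changes its probability by at most $\bar\ka p$. Since $p\le2e^{-\up\bar\ka}$, Lemma \ref{lem6.1} yields
\[
\max(p,\delta^+(Z))\le\phi_Z(\bar\ka)+\bar\ka p\le C\big(\phi(\lceil\bar\ka/2\rceil)+e^{-\up\bar\ka/2}\big).
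\]
Now apply Theorem \ref{thm2.2}(i). In the reverse case take $s=0$ and argue in the same way with the reversed process and $\ka$.

(ii) We may assume $\ka\ge1$, so that $V\cap W=\emptyset$. The set $A_\be\cap T^{-r}A_\al$ is empty for $1\le r<\ka$. For $r\ge\ka$, keep at most the first $r$ letters of $A_\be$. Then (\ref{2.5}) gives
\[
P(A_\be\cap T^{-r}A_\al)\le(1+\psi(1))(e^{-\up r}+p_\be)p_\al.
\]
Hence $\theta\le C(e^{-\up\ka}+Lp)$. Apply Theorem \ref{thm2.5} with $R=L$ and $k_0=\gamma(L)$. \qed

\medskip
We turn to the corollary. If $\ka$ equalled a fixed $r$ along a subsequence with $n,m\to\infty$, then either $r\ge1$ would be a period of $a$ or $b$, or we would have $T^ra=b$ or $T^rb=a$. So $\ka\to\infty$. Cases (i) and (ii) now follow from Theorem \ref{thm2.6} and $\bar\ka\ge\ka-|n-m|$.

For the last assertion, \cite[Lemma 3.2]{KY} states that if $P$ is $\phi$-mixing and $|m(n)-n|=o(n)$, then $\ka\ge\min(n,m(n))-O(\ln n)$ for almost all $(a,b)$. Thus $\bar\ka\ge n-o(n)$. By the Shannon--McMillan--Breiman theorem, $\rho^{-1}=e^{o(n)}$ for almost all $(a,b)$. So the bound in Theorem \ref{thm2.6}(i) decays exponentially. \qed

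\subsection{Proof of Theorem \ref{thm2.7}}
We apply Proposition \ref{prop5.2}, with $s=n-m$ under $\phi$-mixing and $s=0$ under reverse $\phi$-mixing. Lemma \ref{lem6.1} provides $\phi_0$. The gaps are nonconstant polynomials, so (\ref{2.2}) holds. The assumption on the ratio and (\ref{2.5}) give $p\le Ce^{-\up L}$, whence $(1+|s|)p\to0$. Since $a\ne b$, the cylinders are disjoint for large $j$, which gives (\ref{5.1}) for $k=l$. It remains to consider $g$-close pairs with $k<l$.

Suppose that $q_i$ is nonlinear. Then $q_i(k+1)-q_i(k)\ge ck$ for some $c>0$ and all large $k$, while closeness implies $q_i(l)-q_i(k)\le g+|s|$. So there are no such pairs with $k\ge k_j$, for a suitable $k_j\le C(1+g+|s|)$, and $k_jp\to0$.

Suppose now that all $q_i$ are linear, $\ell\ge2$ and $a,b$ are nonperiodic. The slopes are integers $1\le c_1<c_2<\dots<c_\ell$. Subtracting the closeness conditions for $i=1,2$, we see that $d=l-k$ satisfies $1\le d\le2g$. Fix such a $d$ and $\al,\be$. Let $y,z\in\{a,b\}$ be the points defining $A_\al$ and $A_\be$. If both sets $A_\al\cap T^{-c_id}A_\be$, $i=1,2$, were nonempty for infinitely many $j$, then $T^{c_1d}y=z=T^{c_2d}y$, and $z$ would be periodic. There are finitely many triples $(d,\al,\be)$, so (\ref{5.1}) holds for all large $j$ with $k_j=\theta_j=0$. \qed

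\end{document}
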